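\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\def\EE{\mathbb{E}} \def\PP{\mathbb{P}} \def\RR{\mathbb{R}} \def\Rd{{\RR^d}}
\def\cE{\mathcal{E}} \def\cH{\mathcal{H}^{d-1}} \def\cA{\mathcal{A}}
\def\eps{\varepsilon} \def\tS{\tilde S} \def\tV{\tilde V}
\def\Da{\Delta^{\alpha/2}} \def\one{\mathbf{1}}

\title{Comparability of Green functions for the fractional Laplacian
with critical drift\footnote{2020 Mathematics Subject Classification:
60J45, 60J76, 35R11, 47G20. Key words and phrases: fractional Laplacian,
critical drift, Green function, exit time, reduced boundary.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
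Two perturbations of $\Delta^{1/2}$ by Lipschitz drifts have comparable Green
functions on a bounded open set with boundary of finite area if and only if
the drifts have the same normal component. The comparison constant depends on
the set only through its diameter. For orders smaller than one we give a
similar criterion for the expected exit times.
\end{abstract}

\section{Introduction}
Cranston and Zhao \cite{CZ} showed that a drift satisfying a Kato condition
changes the Green function and the harmonic measure of the Laplacian by at
most a constant factor. Bogdan and Jakubowski \cite{BJ} proved the same for
$$L^b=\Da+b(x)\cdot\nabla$$
on bounded $C^{1,1}$ open sets when $1<\alpha<2$. Their result was extended
to Dirichlet heat kernels by Chen, Kim and Song \cite{CKS}, and to unimodal
L\'evy processes by Grzywny, Jakubowski and \.Zurek \cite{GJZ}. In all these
papers the gradient is a term of lower order. It was asked in \cite{BJ}
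whether the comparison persists for $\alpha=1$. It was also observed there
that for $\alpha<1$ even the expected exit times need not be comparable.

For $\alpha\le1$ the heat kernel of $L^b$ on $\Rd$ was estimated by Xie and
Zhang \cite{XZ} ($\alpha=1$) and by Menozzi and Zhang \cite{MZ}. For
$\alpha=1$ it is comparable with the Cauchy kernel, so any obstruction must
come from the boundary. Fern\'andez-Real and Ros-Oton \cite{FR} showed that a
constant drift does change the rate of decay of solutions at a smooth
boundary, by an amount depending on its normal component. Zhang and Zhao
\cite{ZZ} studied the influence of the drift on the boundary behavior in
smooth domains for $\alpha<1$. In the present paper we determine exactly when
the comparison holds for Lipschitz drifts, with no smoothness of the boundary.

Let $d\ge2$. By a {\it drift} we mean a vector field $b:\Rd\to\Rd$ with
$\sup|b|+{\rm Lip}(b)\le M$, where $M\ge1$ is fixed but arbitrary. We denote
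by $\PP^x_b$, $\EE^x_b$ the law and expectation of the process $X$ generated
by $L^b$, by $\tau_D$ its exit time from an open set $D$, and by $G^b_D$ the
Green function. If $D$ is bounded and $\cH(\partial D)<\infty$, then $D$ has
finite perimeter. It then has a reduced boundary $\partial^*D$ with an outer
unit normal $n$. This class contains the bounded Lipschitz domains, and it
allows for cusps, slits and infinitely many components.

\begin{thm}\label{T1}
Let $\alpha=1$, let $D\subset\Rd$ be bounded and open with
$\cH(\partial D)<\infty$, and let $a$, $b$ be drifts. The following are
equivalent:
\begin{itemize}
\item[\rm(i)] $a\cdot n=b\cdot n$ at $\cH$-almost every point of $\partial^*D$;
\item[\rm(ii)] there is $C$ such that for all distinct $x,y\in D$,
\begin{equation}\label{eq:main}
C^{-1}G^a_D(x,y)\le G^b_D(x,y)\le C\,G^a_D(x,y);
\end{equation}
\item[\rm(iii)] $\PP^x_b(X_{\tau_D}\in A)\approx\PP^x_a(X_{\tau_D}\in A)$ for
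$x\in D$ and Borel $A\subset\Rd$;
\item[\rm(iv)] $\EE^x_b\tau_D\approx\EE^x_a\tau_D$ for $x\in D$.
\end{itemize}
If they hold, the constants may be chosen to depend only on $d$, $M$ and
$\diam D$.
\end{thm}

Here $\approx$ means that the ratio of the two sides lies between two positive
constants. For $a=0$ the theorem answers the question of \cite{BJ} for
Lipschitz drifts: the comparison holds precisely when the drift is tangent to
the boundary, however large it is. By the Gauss--Green formula it fails on
every such $D$ for a nonzero constant drift, and for the Ornstein--Uhlenbeck
drift $b(x)=kx$, $k\ne0$. (Only the values of $b$ on $\overline D$ matter.)

Below the critical order the criterion remains valid for exit times.

\begin{thm}\label{T2}
Let $0<\alpha<1$. Let $D$ be as in Theorem~\ref{T1} and equal to the interior
of its closure. Then $\EE^x_b\tau_D\approx\EE^x_0\tau_D$ for $x\in D$ if and
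only if $b\cdot n=0$ at $\cH$-almost every point of $\partial^*D$. The
functions $G^b_D$ and $G^0_D$ are comparable only if $b=0$ on $D$.
\end{thm}

The sufficiency in both theorems comes from a result on arbitrary open sets.
Let $\Phi^b_t$ be the flow of $\dot z=b(z)$. We call $D$ {\it invariant for}
$b$ if $\Phi^b_tD=D$ for all $t\in\RR$. We let
$$S^b_D(t,x)=\EE^x_b(\tau_D\wedge t).$$

\begin{thm}\label{T3}
Let $D\subset\Rd$ be an arbitrary bounded open set. The following hold with
constants depending only on $d$, $\alpha$, $M$ and $\diam D$.
\begin{itemize}
\item[\rm(a)] If $0<\alpha\le1$ and $D$ is invariant for $b$, then
$\EE^x_b\tau_D\approx\EE^x_0\tau_D$, $x\in D$.
\item[\rm(b)] If $\alpha=1$ and $D$ is invariant for $b-a$, then
\eqref{eq:main} holds.
\item[\rm(c)] If $\alpha=1$, then for every drift $b$ and distinct $x,y\in D$,
$$G^b_D(x,y)\approx
\frac{S^{\,b(x)}_D(|x-y|,x)\;S^{\,-b(y)}_D(|x-y|,y)}{|x-y|^{d+1}},$$
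where the right-hand side refers to the constant drifts $b(x)$ and $-b(y)$.
\end{itemize}
\end{thm}

For smooth sets the estimate is explicit. Let $\delta_D(x)=\dist(x,D^c)$. As in
\cite{BJ}, $D$ is $C^{1,1}$ at scale $r_0$ if it has inner and outer tangent
balls of radius $r_0$ at every boundary point.

\begin{cor}\label{C1}
Let $\alpha=1$ and let $D$ be bounded and $C^{1,1}$ at scale $r_0$. For
$x\in D$ choose a nearest point $Q\in\partial D$ and let
$\gamma(x)=\frac12+\frac1\pi\arctan\big(b(Q)\cdot n(Q)\big)$. Then, with
constants depending only on $d$, $M$, $r_0$ and $\diam D$,
$$G^b_D(x,y)\approx|x-y|^{1-d}
\Big(1\wedge\frac{\delta_D(x)}{|x-y|}\Big)^{\gamma(x)}
\Big(1\wedge\frac{\delta_D(y)}{|x-y|}\Big)^{1-\gamma(y)}.$$
\end{cor}

The perturbation series of \cite{BJ} is not available for $\alpha\le1$,
because the drift is not small at small scales. Instead we pass to coordinates
moving with the flow. An invariant set is at rest in these coordinates, the
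drift disappears, and at time $s$ the jump kernel is distorted by a factor
$1+O(s)$. Small absolute errors would be of no use here, since exit times may
decay at a rough boundary in a very irregular way. The main point of the proof
is that the times $s\in[t/2,t]$ produce a {\it relative} error of order
$t^{1/4}$, whatever the set.

The paper is organized as follows. Section~\ref{s:p} contains estimates of
killed processes which do not depend on the killing. In Section~\ref{s:f} we
prove a perturbation formula and estimate its terms. In Section~\ref{s:l} we
factorize the Green function and recover the normal component of the drift by
a blow-up. The theorems are proved in Section~\ref{s:t}, and auxiliary facts
are collected in the Appendix.

Lemmas~\ref{l:H} and~\ref{l:G} are versions of the factorizations of Bogdan,
Kulczycki and Kwa\'snicki \cite{BKK} and Bogdan, Kumagai and Kwa\'snicki
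\cite{BKuK}; see also \cite{BGR,Le} for heat kernels. We prove them directly
in the form we need. Moving frames and localized energy inequalities are
familiar from the regularity theory of drift-diffusion equations \cite{CV}.
We do not treat drifts which are merely H\"older continuous, and we make no
claim of necessity when $\cH(\partial D)=\infty$.

\section{Preliminaries}\label{s:p}
From now on $0<\alpha\le1$. Constants $c$, $C$ and those in $\approx$ depend
only on $d$, $\alpha$, $M$, unless we indicate otherwise. A function is called
{\it smooth} if its derivatives of all positive orders exist and are bounded.
We fix a smooth $\chi$ with $\one_{B(0,1)}\le\chi\le\one_{B(0,2)}$ and let
$\chi_R=\chi(\cdot/R)$.

Let $\nu(z)=\cA|z|^{-d-\alpha}$ be the L\'evy density of the stable process
$Z$ with exponent $|\xi|^\alpha$, and let
$$\cE(f,g)=\frac12\iint(f(y)-f(z))(g(y)-g(z))\,\nu(y-z)\,dy\,dz,
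\qquad\cE(f)=\cE(f,f).$$
We use the weights $w_r(z)=(r^2+|z|^2)^{-(d+\alpha)/2}$. By scaling and direct
integration, $\int w_r=cr^{-\alpha}$, $|\Da\chi_R|\le cR^dw_R$, and
\begin{equation}\label{eq:w}
|\Da f|\le cr^{-\alpha}f,\qquad|z||\nabla f(z)|\le cf(z)
\qquad\text{for }f=w_r\text{ and }f=\sqrt{w_r}.
\end{equation}
Under $\PP^x_b$ we have $X_t=x+Z_t+\int_0^tb(X_s)\,ds$. By \cite[Theorem~1.1
and Remark~1.3]{MZ}, $X_t$ has a density $p^b(t,x,y)$, continuous in $(x,y)$,
and
\begin{equation}\label{eq:hk}
p^b(t,x,y)\approx t\,w_r(\Phi^b_tx-y),\qquad0<t=r^\alpha\le1,\quad x,y\in\Rd.
\end{equation}
For open $D$ and $x,y\in D$ we let
$$p^b_D(t,x,y)=p^b(t,x,y)-\EE^x_b[p^b(t-\tau_D,X_{\tau_D},y);\,\tau_D<t],$$
where $\tau_D=\inf\{t\ge0:X_t\notin D\}$, and $G^b_D=\int_0^\infty p^b_D\,dt$.
As usual, \eqref{eq:hk} and the Markov property show that $p^b_D(t,\cdot,\cdot)$
is continuous on $D\times D$. If $A\ni x$ is open, $\tau'\le\tau_A$ is a
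finite stopping time and $f\ge0$ vanishes on $\overline A$, then the
Ikeda--Watanabe formula reads
\begin{equation}\label{eq:IW}
\EE^x_bf(X_{\tau'})=\EE^x_b\int_0^{\tau'}\!\!\int f(y)\nu(y-X_s)\,dy\,ds.
\end{equation}

By a {\it lifetime} $\zeta$ we mean either $\tau_D$ for an open set $D$, or
the first time when $\int_0^tV(s,X_s)\,ds$ reaches an independent standard
exponential variable. The bounded function $V\ge0$ is called the {\it rate}.
We write $S(t,x)=\EE^x_b(\zeta\wedge t)$. Since $\PP^x_b(\zeta>t)$ is
nonincreasing, for $t\le T$ we have
\begin{equation}\label{eq:conc}
t\,\PP^x_b(\zeta>t)\le S(t,x)\le S(T,x)\le\frac Tt\,S(t,x).
\end{equation}
A jump longer than $\diam D$ takes $X$ out of $D$. So for bounded $D$ we have
$\PP^x_b(\tau_D>1+t)\le e^{-ct}\,\PP^x_b(\tau_D>1)$, and
\begin{equation}\label{eq:inf}
\EE^x_b\tau_D\approx S^b_D(1,x),
\end{equation}
with constants depending also on $\diam D$.

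The next two lemmas are proved in the Appendix.

\begin{lem}\label{l:app}
Let $U$ be open. There are bounded smooth $\psi_k\ge0$, vanishing on any given
compact subset of $U$ for large $k$, with the following property. Let $\Psi_s$,
$s\ge0$, be homeomorphisms of $\Rd$ such that $\Psi_sU=D$ and
$\Psi_s^{-1}z$ is continuous in $(s,z)$. Then the lifetimes with rates
$j\psi_k(\Psi_s^{-1}z)$ converge to $\tau_D$ almost surely, as first
$j\to\infty$ and then $k\to\infty$.
\end{lem}

\begin{lem}\label{l:dual}
For open $D$ and $x,y\in D$ we have
$p^b_D(t,x,y)\le e^{dMt}p^{-b}_D(t,y,x)$.

Let $b$ and the rate $V$ be smooth. If $V$ does not depend on time, then $S$ is
a classical solution of $\partial_tS=L^bS-VS+1$, smooth in $x$. If $X_0$ has
density $\rho_0\in C^\infty_c(\Rd)$, then $X_s$ has on $\{s<\zeta\}$ a density
$\rho_s$ with bounded integrable spatial derivatives, and
$\partial_s\rho=\Da\rho-\dv(b\rho)-V\rho$.
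\end{lem}

The constants in the following three lemmas do not depend on the lifetime.

\begin{lem}\label{l:U}
For $0<t=r^\alpha\le1$, $x\in\Rd$ and $f\ge0$,
$$\EE^x_b[f(X_t);\,t<\zeta]\le C\,S(t,x)\int w_r(x-\Phi^b_{-t}y)f(y)\,dy.$$
\end{lem}
\begin{proof}
Fix $y$. Let $y_s=\Phi^b_{s-t}y$,
$$q(s,z)=\frac{w_r(z-y_s)}{w_r(x-y_0)},\qquad
\phi=(\sqrt q-1)^2=q-2\sqrt q+1.$$
Since $|b(z)-b(y_s)|\le M|z-y_s|$, from \eqref{eq:w} we get
$$(\partial_s+L^b)\phi\le\frac ct(q+\sqrt q)\le\frac{c'}t(\phi+1).$$
Let $g(s)=\EE^x_b[\phi(s,X_s);\,s<\zeta]$. As $\phi\ge0$ and $\phi(0,x)=0$,
Dynkin's formula gives $g(s)\le\frac{c'}t\big(\int_0^sg+S(t,x)\big)$ for
$s\le t$. By Gronwall's lemma, $g(t/2)\le cS(t,x)/t$. Using $q\le2\phi+2$ and
\eqref{eq:conc} we obtain
$$\EE^x_b[t\,w_r(X_{t/2}-y_{t/2});\,t/2<\zeta]\le c\,S(t,x)\,w_r(x-y_0).$$
By \eqref{eq:hk}, $p^b(t/2,z,y)\le ct\,w_r(z-y_{t/2})$. The Markov property at
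time $t/2$ ends the proof.
\end{proof}

\begin{lem}\label{l:loc}
Let $\alpha=1$ or $b=0$. Let $0<\kappa\le1$, $0<t=r^\alpha\le1$ and
$\tau'=\zeta\wedge t\wedge\tau_{B(x,\kappa r)}$. Then
$S(t,x)\le C_\kappa\,\EE^x_b\tau'$.
\end{lem}
\begin{proof}
The function $\phi=1-\chi_{\kappa r/2}(\cdot-x)$ satisfies
$|L^b\phi|\le c_\kappa/t$. By Dynkin's formula,
$\PP^x_b(\tau'<\zeta\wedge t)\le\EE^x_b\phi(X_{\tau'})\le
c_\kappa\EE^x_b\tau'/t$. It remains to note that
$S(t,x)\le\EE^x_b\tau'+t\,\PP^x_b(\tau'<\zeta\wedge t)$.
\end{proof}

\begin{lem}\label{l:H}
Let $\alpha=1$ or $b=0$, and let $\zeta$ be an exit time or have a rate
independent of time. Let $x\in\Rd$, $0<T\le1$, $u=S(T,\cdot)$, and
$$N(R)=1+\int u(y)w_R(y-x)\,dy,\qquad R>0.$$
Then
\begin{equation}\label{eq:H1}
u(z)\le CR^\alpha N(R),\qquad|z-x|\le R.
\end{equation}
In the case of a rate we also have
\begin{equation}\label{eq:H2}
S(t,x)N(r)\le C\,S(T,x),\qquad0<t=r^\alpha\le T.
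\end{equation}
\end{lem}
\begin{proof}
For $R>1$, \eqref{eq:H1} is trivial. If $t=R^\alpha\le1$, then
$$u(z)\le S(T+t,z)=S(t,z)+\EE^z_b[u(X_t);\,t<\zeta],$$
and we apply Lemma~\ref{l:U}, noting that $|\Phi^b_{-t}y-y|\le MR$.

By \eqref{eq:H1}, the ball $B(x,\kappa r)$ contributes at most $c\kappa^dN(r)$
to $N(r)$. We fix $\kappa$ so small that
$$N(r)\le2+2\int_{|y-x|>\kappa r}u(y)w_r(y-x)\,dy.$$
Let $\tau'$ be as in Lemma~\ref{l:loc}. Almost surely $\tau'<\zeta$ on
$\{|X_{\tau'}-x|>\kappa r\}$. By the strong Markov property and \eqref{eq:IW},
$$S(2T,x)\ge\EE^x_b[u(X_{\tau'});\,|X_{\tau'}-x|>\kappa r]
\ge c\,\EE^x_b\tau'\int_{|y-x|>\kappa r}u(y)w_r(y-x)\,dy.$$
Now \eqref{eq:H2} follows from Lemma~\ref{l:loc} and \eqref{eq:conc}.
\end{proof}

\section{Perturbation formula}\label{s:f}
This section is devoted to the following comparison. It allows us to remove a
part of the drift which preserves the set, to freeze the remaining part, and
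to straighten the boundary.

\begin{lem}\label{l:main}
Let $x\in\Rd$ and let $a$, $b$, $h$ be drifts with $h(x)=a(x)$. If $\alpha<1$,
assume that $a=h=0$. Let $\Theta:\Rd\to\Rd$ be smooth, $\Theta x=x$ and
$$|\nabla\Theta(z)-I|\le\tfrac12\wedge M|z-x|,\qquad z\in\Rd.$$
If $U\ni x$ is open and $D=\Theta U$ is invariant for $b-h$, then
$$S^b_D(T,x)\approx S^a_U(T,x),\qquad0<T\le1.$$
\end{lem}

We take $x=0$ and let $\Psi_s=\Phi^{b-h}_s\circ\Theta$. Until the last step of
the proof the drifts are smooth, and the sets are replaced by rates. Namely,
let $V=V(z)\ge0$ be an arbitrary bounded smooth function. Let $S$ correspond
to the drift $a$ and the rate $V$. Let $\tS$ correspond to the drift $b$ and
the rate $\tV(s,z)=V(\Psi_s^{-1}z)$. We write $S(t)=S(t,0)$, $\tS(t)=\tS(t,0)$,
and
$$\Lambda_T=\sup_{0<t\le T}\tS(t)/S(t),\qquad0<T\le1.$$
This is finite because $V$ is bounded. Our goal is the inequality
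\begin{equation}\label{eq:goal}
|\tS(T)-S(T)|\le C\,T^{1/4}\Lambda_T\,S(T),
\end{equation}
with $C=C(d,\alpha,M)$.

Let $u=u_s=S(T-s,\cdot)$ for $0\le s\le T$. Then $0\le u_s\le u_0\le T$ and
\begin{equation}\label{eq:u}
\partial_su+L^au-Vu+1=0,\qquad-1\le\partial_su\le0.
\end{equation}
Let $\rho_s$ be the density of Lemma~\ref{l:dual} for $b$ and $\tV$, with
$\supp\rho_0\subset B(0,\eps)$. Solutions starting at $z$ and at $0$ with the
same noise stay within $e^M|z|$ of each other up to time $1$. Since $\tV$ is
Lipschitz, we may take $\eps$ so small that
\begin{equation}\label{eq:eps}
\tS(s,z)\le2\tS(s),\qquad|z|\le\eps,\quad s\le1.
\end{equation}
In the moving coordinates we let
$$\sigma=\rho_s\circ\Psi_s,\qquad J=\det\nabla\Psi_s,\qquad
\beta=J\,(\nabla\Psi_s)^{-1}(h\circ\Psi_s).$$
We denote by $\cE_s$ the form obtained from $\cE$ by replacing $\nu(y-z)$ with
$$k_s(y,z)=J(y)J(z)\,\nu(\Psi_sy-\Psi_sz).$$
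The maps $\Psi_s$, $s\le1$, are uniformly bi-Lipschitz. The formulas of
Liouville and Piola give $\partial_sJ=J\,(\dv(b-h))\circ\Psi_s$ and
$\dv\beta=J\,(\dv h)\circ\Psi_s$. Hence
\begin{equation}\label{eq:bd}
J\approx1,\qquad k_s(y,z)\approx\nu(y-z),\qquad
|\partial_sJ|+|\beta|+|\dv\beta|\le c.
\end{equation}
Furthermore $|\nabla\Psi_s(z)-I|\le c(s+|z|\wedge1)$,
$|\Psi_sz|\le c(s+|z|)$ and $h(0)=a(0)$. Therefore
\begin{equation}\label{eq:small}
\begin{split}
|J(z)-1|+|\beta(z)-a(z)|&\le c\,(s+|z|\wedge1),\\
|k_s(y,z)-\nu(y-z)|&\le c\,\big(s+(|y|+|z|)\wedge1\big)\,\nu(y-z).
\end{split}
\end{equation}
Note that $\beta=a=0$ if $\alpha<1$. Here is the perturbation formula.

\begin{lem}\label{l:pf}
Let $F(s)=\int J\sigma u\,dz+\int_0^s\|\rho_v\|_1\,dv$. Then
\begin{equation}\label{eq:pf}
F'=\int\sigma(J-1)(\partial_su-Vu+1)+\int\sigma\,(\beta-a)\cdot\nabla u
-(\cE_s-\cE)(\sigma,u).
\end{equation}
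As $\eps\to0$, $F(0)\to S(T)$, $F(T)\to\tS(T)$, and $F'$ stays bounded.
\end{lem}
\begin{proof}
Let $\phi(s,z)$ be bounded, smooth in $z$ and $C^1$ in $s$. We test the
equation for $\rho$ with $\phi(s,\Psi_s^{-1}\cdot)$ and change variables. This
gives
\begin{equation}\label{eq:weak}
\frac d{ds}\int J\sigma\phi=\int J\sigma(\partial_s\phi-V\phi)
+\int\sigma\,\beta\cdot\nabla\phi-\cE_s(\sigma,\phi).
\end{equation}
We take $\phi=u$ and subtract the integral of \eqref{eq:u} against $\sigma$ to
get \eqref{eq:pf}. The limits follow from
$F(0)=\int\rho_0\,(u_0\circ\Theta^{-1})$ and $F(T)=\int\rho_0\,\tS(T,\cdot)$.
Finally, $F'$ is the integral against $\rho_s$ of the function
$1+(\partial_s+L^b-\tV)(u\circ\Psi_s^{-1})$, which is bounded and does not
depend on $\eps$.
\end{proof}

We will estimate \eqref{eq:pf} for $s\in I_t=[t/2,t]$, where $t=r^\alpha\le T$
and $r\ge\eps$. Let
$$m=\tS(t),\qquad K=S(T)/S(t)\ge1.$$
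We know little about $m$ and $K$ separately, but
\begin{equation}\label{eq:mK}
mK\le\Lambda_T\,S(T).
\end{equation}
We have $|\Theta z|\ge|z|/2$ and $|\Phi^b_{-s}\Psi_sz-\Theta z|\le cr$, the
last difference being zero if $\alpha<1$. By Lemma~\ref{l:U}, \eqref{eq:eps},
and Lemma~\ref{l:H} for the drift $a$,
\begin{equation}\label{eq:pt}
\sigma\le c\,m\,w_r,\qquad u_0(z)\le1\wedge cK(r+|z|)^\alpha,\qquad
\int u_0w_r\le cK.
\end{equation}
For $R=r,2r,4r,\dots$ we use the cutoffs
$$\xi=\chi_{4R},\qquad\eta=\chi_R-\chi_{R/2}\ \text{ if }R>r,\qquad
\eta=\chi_r\ \text{ if }R=r.$$
The functions $\eta$ are nonnegative and add up to $1$. Within distance $R/4$
of $\supp\eta$ we have $\sigma\le cmR^{-d-\alpha}$.

\begin{lem}\label{l:en}
For $s\in I_t$ we have $\int\xi Vu\le CKR^d$ and
$\cE(\xi u)\le CK^2R^{d+\alpha}$. Also,
$$\int_{I_t}\cE(\eta\sigma)\,ds\le C\,m^2R^{-d-2\alpha}.$$
\end{lem}
\begin{proof}
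By \eqref{eq:u}, $0\le Vu\le1+L^au$. Either $a=0$, or $\alpha=1$ and then
$u\,(1+1/R)\le cK$ on $\supp\xi$. In both cases \eqref{eq:pt} gives
$$\int\xi Vu\le\int\xi+\int u\,\Da\xi-\int u\dv(a\xi)\le cKR^d,$$
$$\cE(u,\xi^2u)\le\int\xi^2u-\frac12\int u^2\dv(a\xi^2)\le cK^2R^{d+\alpha}.$$
We now use the identity
\begin{equation}\label{eq:id}
\cE(\phi f)=\cE(f,\phi^2f)
+\frac12\iint f(y)f(z)(\phi(y)-\phi(z))^2\nu(y-z)\,dy\,dz,
\end{equation}
and its analogue for $\cE_s$. For $f\ge0$ and $\phi\in\{\xi,\eta\}$ the last
term is at most
\begin{equation}\label{eq:rem}
c\int_{\supp\phi}f(z)\int f(y)\Big(1\wedge\frac{|y-z|^2}{R^2}\Big)
\nu(y-z)\,dy\,dz.
\end{equation}
Let $f=u$ and $\phi=\xi$. Splitting at $|y|=16R$ and using \eqref{eq:pt}, we
see that the inner integral is at most $cK$. So \eqref{eq:rem} is at most
$cK^2R^{d+\alpha}$, which proves the second estimate.

Let $f=\sigma$ and $\phi=\eta$. We split at $|y-z|=R/4$ and use
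$\int\sigma\le cm/t$. The inner integral is at most $cmR^{-d-\alpha}/t$, so
\eqref{eq:rem} is at most $cm^2R^{-d-2\alpha}/t$. By \eqref{eq:weak} with the
test function $\eta^2\sigma$, and since $V\ge0$,
$$\frac12\frac d{ds}\int J\eta^2\sigma^2+\cE_s(\sigma,\eta^2\sigma)\le
\frac12\int\sigma^2\big(\beta\cdot\nabla\eta^2-\eta^2\dv\beta
-\eta^2\partial_sJ\big).$$
The right-hand side is at most $cm^2R^{-d-2\alpha}/t$ by \eqref{eq:bd}, because
either $\beta=0$, or $\alpha=1$ and $R\ge t$. Also
$\int J\eta^2\sigma^2\le cm^2R^{-d-2\alpha}$. We integrate over $I_t$ and use
\eqref{eq:id} and $k_s\approx\nu$.
\end{proof}

For $\alpha=1$ we also need a bound for the drift term. Let
$[f]_\varrho^2=\cE(f)+\varrho^{-1}\|f\|_2^2$ for $\varrho>0$. If $A$ is a
smooth bounded vector field and $f,g\in C^\infty_c(\Rd)$, then
\begin{equation}\label{eq:int}
\Big|\int f\,A\cdot\nabla g\Big|\le
c\,(\|A\|_\infty+\varrho\|\dv A\|_\infty)\,[f]_\varrho[g]_\varrho.
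\end{equation}
Indeed, by scaling we may take $\varrho=1$. The operator
$g\mapsto A\cdot\nabla g=\dv(gA)-g\dv A$ has norm at most
$\|A\|_\infty+\|\dv A\|_\infty$ from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$.
By interpolation the same holds from $H^{1/2}$ to $H^{-1/2}$.

\begin{proof}[Proof of Lemma~\ref{l:main}]
Let $\theta=\alpha/4$, so that $s\le r^\theta=t^{1/4}$ on $I_t$. The right-hand
side of \eqref{eq:pf} is linear in $\sigma$ and continuous in the norm of
$W^{1,1}$. Hence we may replace $\sigma$ by $\eta\sigma$ and sum over $R$.

Step 1. By \eqref{eq:small} and Lemma~\ref{l:en}, the first term satisfies
$$\int_{I_t}\!\int\eta\sigma|J-1|(1+Vu)\le
c\,t\,mR^{-d-\alpha}R^\theta KR^d=c\,mKR^\theta(r/R)^\alpha.$$

Step 2. The second term is present only for $\alpha=1$. Let
$\varrho=R\wedge1\ge t$ and $A=\chi_{2R}(\beta-a)$. Then $|A|\le c\varrho$ and
$|\dv A|\le c$. Since $u\le cK\varrho$ on $\supp\xi$, Lemma~\ref{l:en} gives
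$$[\xi u]_\varrho^2\le cK^2R^{d+1},\qquad
\int_{I_t}[\eta\sigma]_\varrho^2\,ds\le cm^2R^{-d-2}.$$
By \eqref{eq:int} and the Cauchy--Schwarz inequality in $s$,
$$\int_{I_t}\Big|\int\eta\sigma\,(\beta-a)\cdot\nabla u\Big|
=\int_{I_t}\Big|\int\eta\sigma\,A\cdot\nabla(\xi u)\Big|
\le c\,mKR^\theta(r/R)^{1/2}.$$

Step 3. In the third term we write $u=\xi u+(1-\xi)u$. Separating the pairs
$y,z\in B(0,16R)$ from the others, by \eqref{eq:small} we get
$$|(\cE_s-\cE)(\eta\sigma,\xi u)|\le
cR^\theta\cE(\eta\sigma)^{1/2}\cE(\xi u)^{1/2}
+cR^{\theta-\alpha}\int\eta\sigma u.$$
Here $\int\eta\sigma u\le cmK$. By Lemma~\ref{l:en} the integral over $I_t$ is
at most $c\,mKR^\theta(r/R)^{\alpha/2}$. Since $\eta$ and $1-\xi$ have disjoint
supports,
$$|(\cE_s-\cE)(\eta\sigma,(1-\xi)u)|\le c\,W(s)\int\eta\sigma,\qquad
W(s)=\int_{|y|^\alpha>s}u_0(y)|y|^{\theta-d-\alpha}dy.$$

Step 4. We have $\sum_RR^\theta(r/R)^{\alpha/2}\le cr^\theta$, because
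$\theta<\alpha/2$. By Steps 1--3 and \eqref{eq:mK},
\begin{equation}\label{eq:one}
\int_{I_t}|F'|\,ds\le c\,t^{1/4}\Lambda_TS(T)
+c\int_{I_t}\|\rho_s\|_1W(s)\,ds.
\end{equation}
By Fubini's theorem and \eqref{eq:eps},
$$\int_0^T\|\rho_s\|_1W(s)\,ds\le
2\int\tS(|y|^\alpha\wedge T)\,u_0(y)|y|^{\theta-d-\alpha}\,dy.$$
By \eqref{eq:H2} and \eqref{eq:mK}, each shell $t/2<|y|^\alpha\le t$ with
$t\le T$ contributes at most $ct^{1/4}\Lambda_TS(T)$. The region
$|y|^\alpha>T$ contributes at most $cT^{1/4}\tS(T)$, because $u_0\le T$. We sum
\eqref{eq:one} over $t=2^{-k}T\ge\eps^\alpha$. The omitted times form an
interval of length at most $\eps^\alpha$. Letting $\eps\to0$ and using
Lemma~\ref{l:pf}, we obtain \eqref{eq:goal}.

Step 5. Choose $T_0\le1$ with $CT_0^{1/4}\le1/4$ in \eqref{eq:goal}. Then
$\Lambda_{T_0}\le1+\Lambda_{T_0}/4$, so $\Lambda_{T_0}\le4/3$, and
\begin{equation}\label{eq:fin}
\tfrac23\,S(T)\le\tS(T)\le\tfrac43\,S(T),\qquad T\le T_0.
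\end{equation}
If the drifts are only Lipschitz, we mollify them and add a small constant
vector to $h$ to keep $h(0)=a(0)$. The flows and the solutions driven by the
same noise converge uniformly on $[0,1]$. So \eqref{eq:fin} persists for each
fixed $V$. Finally we take $V=j\psi_k$ from Lemma~\ref{l:app}. Since
$\Psi_sU=D$, we have $S(T)\to S^a_U(T,0)$ and $\tS(T)\to S^b_D(T,0)$. The range
$T_0\le T\le1$ follows from \eqref{eq:conc}.
\end{proof}

\section{Local results}\label{s:l}
We first express the Green function through exit times at the scale $|x-y|$.

\begin{lem}\label{l:G}
Let $\alpha=1$ and let $D$ be open with $\diam D\le1$. If $x,y\in D$ and
$r=|x-y|>0$, then
$$G^b_D(x,y)\approx r^{-d-1}\,S^b_D(r,x)\,S^{-b}_D(r,y).$$
\end{lem}
\begin{proof}
Write $p_D=p^b_D$, $S(t)=S^b_D(t,x)$ and $\hat S(t)=S^{-b}_D(t,y)$. The right
derivatives $S'$, $\hat S'$ are the survival probabilities. By
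Lemmas~\ref{l:dual} and~\ref{l:U}, for $t\le1$,
\begin{align*}
p_D(t,x,z)&\le cS(t)w_t(z-x),&\textstyle\int_Dp_D(t,x,z)\,dz&=S'(t),\\
p_D(t,z,y)&\le c\hat S(t)w_t(z-y),&\textstyle\int_Dp_D(t,z,y)\,dz&\le c\hat S'(t).
\end{align*}
Every $z$ is at distance at least $r/2$ from $x$ or from $y$. The
Chapman--Kolmogorov equations and \eqref{eq:conc} give
\begin{align*}
p_D(2t,x,y)&\le cr^{-d-1}(S\hat S)'(t),&&t\le r,\\
p_D(2t,x,y)&\le cS'(t)\hat S(t)t^{-d-1}\le cS(r)\hat S(r)r^{-2}t^{-d},
&&r\le t\le1,\\
p_D(t,x,y)&\le cS'(t-1)\hat S(1),&&t\ge2.
\end{align*}
We integrate in $t$. By \eqref{eq:inf} and \eqref{eq:conc} the last line
contributes at most $cr^{-2}S(r)\hat S(r)$. Since $d\ge2$, the upper bound
follows.

Let $A=D\cap B(x,r/3)$ and $A'=D\cap B(y,r/3)$. By the strong Markov property
and \eqref{eq:IW},
$$G^b_D(x,y)\ge\EE^x_b[G^b_D(X_{\tau_A},y);\,X_{\tau_A}\in A']
\ge cr^{-d-1}\,\EE^x_b\tau_A\int_{A'}G^b_D(z,y)\,dz.$$
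By Lemma~\ref{l:dual} the last integral is at least
$c\,\EE^y_{-b}(\tau_{A'}\wedge r)$. Lemma~\ref{l:loc} now gives the lower bound.
\end{proof}

Let $H=\{z\in\Rd:z_d>0\}$. We consider constant drifts $v$, with $v=0$ if
$\alpha<1$. We let $\gamma_0=\alpha/2$, and
$\gamma_v=\frac12-\frac1\pi\arctan v_d$ for $\alpha=1$. The function
$(z_d)_+^{\gamma_v}$ satisfies $L^vf=0$ in $H$. This is classical for $v=0$,
and it is \cite[Proposition~2.4]{FR} for $\alpha=1$.

\begin{lem}\label{l:half}
For $t>0$ and $z\in H$,
\begin{equation}\label{eq:half}
S^v_H(t,z)\approx t\,\big(1\wedge z_dt^{-1/\alpha}\big)^{\gamma_v}.
\end{equation}
Let $f\ge0$ be locally bounded, $f=0$ on $H^c$, and $0<\int fw_1<\infty$.
Assume that for some constant $\lambda\ge0$ the distribution $L^vf+\lambda$ is
nonnegative on $\Rd$ and vanishes on $H$. Then $f(z)\approx z_d^{\gamma_v}$ for
almost all $z\in H$ near $0$, with constants depending on $f$.
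\end{lem}
\begin{proof}
We claim that for $0<\kappa\le1$ and almost all $z\in H\cap B(0,\kappa)$,
\begin{equation}\label{eq:hf}
c_\kappa\,S^v_H(1,z)\int_{|y|>2\kappa}fw_1\le f(z)\le
c\,S^v_H(1,z)\Big(\lambda+\int fw_1\Big).
\end{equation}
Let $f_\eps=f*\phi_\eps$, where $\phi_\eps$ is a mollifier supported in
$B(0,\eps)$. Dynkin's formula holds for $f_\eps$ and stopping times bounded by
$1$. To see this, truncate $f$ to large balls and use
$|L^v\phi_\eps|\le c_\eps w_1$ and $\int_0^1\EE^z_v(f*w_1)(X_s)\,ds<\infty$.

We have $L^vf_\eps\ge-\lambda$ on $\Rd$, and $f_\eps=0$ off $H-\eps e_d$.
Stopping at $1\wedge\tau_{H-\eps e_d}$ and using Lemma~\ref{l:U}, we get
$$f_\eps(z)\le c\,S^v_H(1,z+\eps e_d)\Big(\lambda+\int fw_1\Big).$$
On $H+\eps e_d$ we have $L^vf_\eps\le0$. We stop at $1\wedge\tau_A$, where
$A=(H+\eps e_d)\cap B(z,\kappa)$. By \eqref{eq:IW} and Lemma~\ref{l:loc},
$$f_\eps(z)\ge c_\kappa\,S^v_H(1,z-\eps e_d)\int_{|y|>2\kappa}f_\eps w_1.$$
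Since $S^v_H(1,z)$ is a monotone function of $z_d$, letting $\eps\to0$ gives
\eqref{eq:hf}.

The function $f=(z_d)_+^{\gamma_v}$ satisfies the assumptions with $\lambda=0$.
Indeed, $L^vf$ is homogeneous in $z_d$ of degree $\gamma_v-\alpha>-1$, so it has
no singular part on $\partial H$, and it is positive for $z_d<0$. Also,
$\gamma_v$ stays in a compact subset of $(0,\alpha)$ for $|v|\le M$. Now
\eqref{eq:hf} with $\kappa=1$, monotonicity and scaling yield \eqref{eq:half}.
For general $f$ we use \eqref{eq:half} and \eqref{eq:hf} with small $\kappa$.
\end{proof}

Let $Q\in\partial^*D$, and choose coordinates so that $Q=0$ and $n(Q)=-e_d$. We
write $D_r=r^{-1}D$. We call $Q$ {\it flat} if the following hold as $r\to0$.
\begin{itemize}
\item $\one_{D_r}\to\one_H$ in $L^1_{loc}$.
\item For each compact $E\subset H$, the set $E\setminus D_r$ can be covered by
balls centered in $E$ with radii $\varrho_i\le1$ such that
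$\sum_i\varrho_i^{d-1}\to0$.
\end{itemize}
The next lemma is proved in the Appendix.

\begin{lem}\label{l:geo}
Let $D$ be bounded and open with $\cH(\partial D)<\infty$.
\begin{itemize}
\item[\rm(a)] $\cH$-almost every point of $\partial^*D$ is flat.
\item[\rm(b)] If $b$ is bounded and Lipschitz, and $b\cdot n=0$ almost
everywhere on $\partial^*D$, then the interior of $\overline D$ is invariant
for $b$.
\item[\rm(c)] If $\alpha=1$, $b$ is a drift and $x\in D$, then
$\PP^x_b$-almost surely $X$ never visits $\partial D$.
\end{itemize}
\end{lem}

At a flat point the exit time determines the normal component of the drift.

\begin{lem}\label{l:blow}
Let $D$ be as in Lemma~\ref{l:geo}. Let $a$, $b$ be drifts, with $a=0$ if
$\alpha<1$. If $\EE^x_a\tau_D\approx\EE^x_b\tau_D$ for $x\in D$, with any
constant, then $a(Q)\cdot n(Q)=b(Q)\cdot n(Q)$ at every flat point $Q$.
\end{lem}
\begin{proof}
In this proof constants may depend on $D$, $a$ and $b$. Let
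$$u^b(x)=\int_0^\infty e^{-t}\,\PP^x_b(\tau_D>t)\,dt\approx S^b_D(1,x).$$
By \eqref{eq:inf}, $u^a\approx u^b$. The distribution $L^bu^b-u^b+1$ is a
nonnegative measure on $D^c$. Indeed, if $\tau_D$ is replaced by the lifetime
with a smooth rate $V$, then this distribution equals $Vu^b$, by
Lemma~\ref{l:dual} and mollification of $b$. We pass to the limit by
Lemma~\ref{l:app}. The same applies to $u^a$.

Let $Q=0$, $n(Q)=-e_d$, $N(r)=1+\int u^aw_r$, and for $r\le1$ let
$$f_r(z)=\frac{u^a(rz)}{r^\alpha N(r)},\qquad
g_r(z)=\frac{u^b(rz)}{r^\alpha N(r)}.$$
These functions vanish off $D_r$. By \eqref{eq:H1} for the drift $a$,
\begin{equation}\label{eq:norm}
g_r(z)\approx f_r(z)\le c(1+|z|)^\alpha,\qquad\int f_rw_1+\frac1{N(r)}=1.
\end{equation}
By scaling, the distributions
\begin{align*}
\mu_r&=\Da f_r-r^\alpha f_r+1/N(r)+a(r\,\cdot)\cdot\nabla f_r,\\
\mu'_r&=r^{1-\alpha}\big(\Da g_r-r^\alpha g_r+1/N(r)\big)
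+b(r\,\cdot)\cdot\nabla g_r
\end{align*}
are nonnegative measures on $D_r^c$. Let $E\subset H$ be compact, $z\in E$ and
$\varrho\le1$. Testing with $\chi_\varrho(\cdot-z)$ and using \eqref{eq:norm},
we get
$$(\mu_r+\mu'_r)(B(z,\varrho))\le c_E\,(\varrho^{d-\alpha}+\varrho^{d-1})
\le2c_E\,\varrho^{d-1}.$$
Since $Q$ is flat, $(\mu_r+\mu'_r)(E)\to0$ as $r\to0$.

Along a sequence $r\to0$, we have $f_r\to f$ and $g_r\to g$ weakly$^*$ in
$L^\infty$ of every ball. Here $f\approx g$, and both vanish on $H^c$. We may
also assume that
$$\int f_rw_1\to\int fw_1+\ell,\qquad\int g_rw_1\to\int gw_1+\ell',\qquad
\frac1{N(r)}\to\ell_0,$$
where $\ell,\ell',\ell_0\ge0$. For $\phi\in C^\infty_c(\Rd)$ the ratio
$\Da\phi/w_1$ is continuous and tends to $\cA\int\phi$ at infinity. Therefore
$\Da f_r\to\Da f+\cA\ell$ in the sense of distributions. With
$\lambda=\ell_0+\cA\ell$, it follows that $L^{a(0)}f+\lambda$ is nonnegative
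and vanishes on $H$. If $f=0$ almost everywhere, then $\lambda=0$, which
contradicts $\int fw_1+\ell+\ell_0=1$. So Lemma~\ref{l:half} applies, and
$$g(z)\approx f(z)\approx z_d^{\gamma_{a(0)}}\qquad
\text{for almost all }z\in H\text{ near }0.$$

If $\alpha=1$, the same argument gives $g\approx z_d^{\gamma_{b(0)}}$ there,
hence $a_d(0)=b_d(0)$. If $\alpha<1$, then $\mu'_r\to b(0)\cdot\nabla g$. So $g$
is constant in $H$ along almost all lines parallel to $b(0)$. This is
compatible with $g\approx z_d^{\alpha/2}$ only if $b_d(0)=0$.
\end{proof}

\section{Proofs of the theorems}\label{s:t}
For $\alpha=1$ we may assume by scaling that $\diam D\le1$. This multiplies $M$
by at most $1\vee\diam D$.

\begin{proof}[Proof of Theorem~\ref{T3}]
We use Lemma~\ref{l:main} with $\Theta$ equal to the identity. For (a) we take
$a=h=0$ and use \eqref{eq:inf}. For (b) we take $h=a$ and get
$S^b_D(t,x)\approx S^a_D(t,x)$ for $t\le1$, $x\in D$. Since $D$ is also
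invariant for $a-b$, we get $S^{-b}_D(t,y)\approx S^{-a}_D(t,y)$ as well.
Lemma~\ref{l:G} gives \eqref{eq:main}.

For (c) we take $h=b$ and the constant drift $a=b(x)$. The condition of
invariance is then void, so $S^b_D(t,x)\approx S^{b(x)}_D(t,x)$. Similarly,
$S^{-b}_D(t,y)\approx S^{-b(y)}_D(t,y)$. We apply Lemma~\ref{l:G} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Assume (i), and let $D^*$ be the interior of $\overline D$. By
Lemma~\ref{l:geo}(b), $D^*$ is invariant for $b-a$. By Theorem~\ref{T3}(b),
\eqref{eq:main} holds for $D^*$. Since $D^*\setminus D\subset\partial D$,
Lemma~\ref{l:geo}(c) shows that $\tau_D=\tau_{D^*}$ almost surely, for both
drifts and all starting points in $D$. Thus the Green functions of $D$ and
$D^*$ agree on $D\times D$, and (ii) follows.

By Lemma~\ref{l:geo}(c) and \eqref{eq:IW},
$$\PP^x_b(X_{\tau_D}\in A)=
\int_{A\setminus\overline D}\int_DG^b_D(x,z)\nu(y-z)\,dz\,dy.$$
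So (ii) implies (iii). If $A=\{y:\dist(y,D)>\diam D\}$, then the right-hand side
is comparable with $(\diam D)^{-1}\EE^x_b\tau_D$. So (iii) implies (iv).
Finally, (iv) implies (i) by Lemma~\ref{l:geo}(a) and Lemma~\ref{l:blow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Tangency is sufficient by Lemma~\ref{l:geo}(b) and Theorem~\ref{T3}(a). It is
necessary by Lemma~\ref{l:geo}(a) and Lemma~\ref{l:blow}.

Suppose that $b(x)\ne0$ for some $x\in D$. There are $c_0>0$ and $0<t_0\le1$
such that $|\Phi^b_tx-x|\ge2c_0t$ for $t\le t_0$. By \eqref{eq:hk}, as
$\varrho\to0$,
$$\int_{B(x,\varrho)}G^b_D(x,y)\,dy\le\frac\varrho{c_0}
+O(\varrho^d)\Big(\int_{\varrho/c_0}^{t_0}t^{1-d-\alpha}\,dt
+\EE^x_b\tau_D\Big)=O(\varrho).$$
For $G^0_D$ this integral is at least
$\EE^x_0\tau_{B(x,\varrho)}=c\varrho^\alpha$. Since $\alpha<1$, the two Green
functions are not comparable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
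Replacing $b$ by $-b$ changes $\gamma$ to $1-\gamma$. By Lemma~\ref{l:G} it is
therefore enough to prove that
\begin{equation}\label{eq:C11}
S^b_D(t,x)\approx t\,(1\wedge\delta/t)^{\gamma(x)},\qquad t\le1,\quad
\delta=\delta_D(x).
\end{equation}
Let $Q=0$, $x=\delta e_d$, and write $z=(z',z_d)$. Let $\varrho$ be a small
multiple of $r_0$, and let $\phi(z')=\chi_{2\varrho}(z',0)|z'|^2/r_0$, so that
$|\nabla\phi|\le1/2$. If $\delta>\varrho$, then $S^b_D(t,x)\approx t$ by
Lemma~\ref{l:loc} with $\zeta=\infty$, and \eqref{eq:C11} holds.

Let $\delta\le\varrho$ and $\Theta_\pm z=(z',z_d\pm\phi(z'))$. The tangent
balls at $Q$ show that $\Theta_+H\subset D\subset\Theta_-H$ within
$B(x,\varrho)$. By Lemma~\ref{l:loc},
$$c^{-1}S^b_{\Theta_+H}(t,x)\le S^b_D(t,x)\le c\,S^b_{\Theta_-H}(t,x).$$
We apply Lemma~\ref{l:main} with $h=b$, $a=b(x)$, $\Theta=\Theta_\pm$, and with
$M$ enlarged in terms of $r_0$. Both bounds are then comparable with
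$S^{b(x)}_H(t,x)$. Now \eqref{eq:C11} follows from \eqref{eq:half}, because
$|\gamma_{b(x)}-\gamma(x)|\le M\delta$ and $\delta^{M\delta}\approx1$.
\end{proof}

\section{Appendix}
\begin{proof}[Proof of Lemma~\ref{l:app}]
By mollification we find smooth $0\le\psi_k\le1$, equal to $1$ where
$\delta_U\le2^{-k}$ and to $0$ where $\delta_U\ge2^{1-k}$. The process
$Y_s=\Psi_s^{-1}X_s$ is right-continuous and quasi-left-continuous, and it
leaves $U$ at time $\tau_D$. As $j\to\infty$, the lifetimes decrease to
$\zeta_k=\inf\{s:\psi_k(Y_s)>0\}\le\tau_D$. The times $\zeta_k$ increase, and
$\delta_U(Y_{\zeta_k})\le2^{1-k}$ if $\zeta_k<\infty$. By
quasi-left-continuity, $\zeta_k\to\tau_D$ almost surely.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:dual}]
For a fixed path of $Z$, the map $X_0\mapsto X_t$ is a bi-Lipschitz bijection
of $\Rd$ with Jacobian between $e^{-dMt}$ and $e^{dMt}$. The reversed path
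$X_{(t-s)-}$ solves the equation with drift $-b$ and noise $Z_{(t-s)-}-Z_{t-}$,
and this noise has the law of $Z$. By the preceding proof, $\{t<\tau_D\}$ is
almost surely equal to $\{\inf_{s\le t}\delta_D(X_s)>0\}$. The latter event is
preserved by the reversal. Changing variables from $X_0$ to $X_t$, we obtain
the inequality for almost all $(x,y)$, and by continuity for all.

If $b$ is smooth, then so are this map and its inverse, with nonrandom bounds
on the derivatives. The Jacobian equals $\exp\int_0^t\dv b(X_s)\,ds$, and the
same change of variables gives
$$\rho_t(y)=\EE^y_{-b}\Big[\rho_0(X_t)
\exp\Big(-\int_0^t\big(\dv b(X_s)+V(t-s,X_s)\big)ds\Big)\Big].$$
We may differentiate under the expectation here and in
$\PP^x_b(\zeta>t)=\EE^x_b\exp(-\int_0^tV(s,X_s)\,ds)$. The equations then follow
from It\^o's formula and the Markov property.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:geo}]
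(a) By De Giorgi's theorem \cite[Chapter~15]{Mag}, at each $Q\in\partial^*D$ we
have $\one_{D_r}\to\one_H$ in $L^1_{loc}$, and $\cH$ restricted to
$\partial^*D_r$ converges vaguely to $\cH$ restricted to $\partial H$. The set
$\partial D\setminus\partial^*D$ has finite $\cH$-measure. So it has
$(d-1)$-density zero at $\cH$-almost every point outside it
\cite[Theorem~6.2]{Mat}. Thus for almost every $Q\in\partial^*D$,
\begin{equation}\label{eq:dens}
\cH(E'\cap\partial D_r)\to0\qquad\text{for every compact }E'\subset H.
\end{equation}
Let $E\subset H$ be compact. By \eqref{eq:dens}, $E\cap\partial D_r$ has a cover
of the required kind. Choose $0<\varrho_0\le1/5$ such that the closed
$\varrho_0$-neighborhood $E'$ of $E$ lies in $H$. For small $r$, the set $D_r$
fills more than half of $B(z,\varrho_0)$ for every $z\in E$. If
$z\in E\setminus\overline{D_r}$, then $D_r$ fills exactly half of
$B(z,\varrho)$ for some $\varrho<\varrho_0$. By the relative isoperimetric
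inequality, $\varrho^{d-1}\le c\,\cH(B(z,\varrho)\cap\partial D_r)$. Vitali's
lemma gives a cover of $E\setminus\overline{D_r}$ with
$\sum\varrho_i^{d-1}\le c\,\cH(E'\cap\partial D_r)\to0$.

(b) By the Gauss--Green formula, $b\cdot\nabla\one_D=0$ in the sense of
distributions. Let $f_\eps$ be a mollification of $\one_D$. The commutator
lemma \cite[Lemma~II.1]{DL} gives $b\cdot\nabla f_\eps\to0$ in $L^1$. Since
$$\|f_\eps\circ\Phi^b_t-f_\eps\|_1\le c_t\|b\cdot\nabla f_\eps\|_1,$$
we get $\one_D\circ\Phi^b_t=\one_D$ almost everywhere. As $\Phi^b_t$ is
bi-Lipschitz, it preserves the support $\overline D$ of the measure
$\one_D\,dz$. Hence it preserves the interior of $\overline D$.

(c) A compact set of finite $\cH$-measure has zero capacity for the kernel
$|z|^{1-d}$ \cite[Theorem~8.7]{Mat}. By Evans' theorem \cite[Chapter~III,
\S1]{La}, there is a finite measure $\mu$ on $\partial D$ such that
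$\int|z-y|^{1-d}\mu(dy)=\infty$ for all $z\in\partial D$. The function
$$f(z)=\int\!\!\int_0^\infty e^{-t}p^b(t,z,y)\,dt\,\mu(dy)$$
is $1$-excessive. By \eqref{eq:hk} it is infinite on $\partial D$ and finite
elsewhere. For $x\in D$, $e^{-t}f(X_t)$ is a nonnegative right-continuous
$\PP^x_b$-supermartingale with a finite initial value. Almost surely it is
finite at all times, so $X$ avoids $\partial D$.
\end{proof}

\end{document}
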